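# Sharp nonuniform Berry–Esseen bounds for Studentized U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a nonuniform Berry–Esseen bound for jackknife-Studentized U-statistics with an arbitrary kernel having three moments. Its leading term has Gaussian decay in $x$, and its constants do not depend on the degree $m$. The bound contains a remainder of order $n^{-2}(1+|x|)^{-1}+n^{-5/2}$, which we show to be optimal simultaneously in $n$, $x$, $m$ and the third moment. The lower bound also shows that the earlier bound of Leung and Shao, whose additive remainder is exponentially small, is false for every $m\ge2$.

## 1. Introduction and results

Let $X_1,\dots,X_n$ be i.i.d., and let $h$ be a symmetric kernel of degree $m$, where $2\le m<n$. Assume $Eh=0$ and $E|h|^3<\infty$. Put $g(x)=E[h\mid X_1=x]$ and assume $\sigma^2=Eg^2>0$. Let $U_n$ be the U-statistic with kernel $h$, and let $U^{(i)}$ be the same statistic computed without $X_i$. Define

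$$\hat\sigma^2=\frac{n-1}{m^2}\sum_{i=1}^n(U^{(i)}-U_n)^2,\qquad T_n=\frac{\sqrt n\,U_n}{m\hat\sigma}.$$

This is the statistic studied in [11]. As there, when $\hat\sigma=0$ we let $T_n$ be $+\infty$, $-\infty$ or $0$ according to the sign of $U_n$. Write $\bar\Phi=1-\Phi$ and

$$\rho=E|g|^3/\sigma^3,\qquad \beta=E|h|^3/\sigma^3 .$$

Unless a dependence is indicated, $C$ and $c$ are positive absolute constants. In particular, they do not depend on $m$.

### Previous results

The uniform rate $n^{-1/2}$ under three moments is due to Wang, Jing and Zhao [15] for $m=2$, and to Leung, Shao and Zhang [12] for general $m$. For $m=2$, Jing, Liu, Wang and Zhou [7], improving on [1], recently obtained this uniform rate from three moments of $g$ and $5/3$ moments of $h$.

The nonuniform bound for general kernels is that of Leung and Shao [11, Theorem 3.1]. In its simplified form, it asserts that for $n>m^2$ and all $x$,

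$$|P(T_n\le x)-\Phi(x)|\le \frac{C(m)\beta}{\sqrt n\,(1+|x|^3)}+e^{-c(m)n/\beta^2}.\tag{1.1}$$

They ask whether the decay in $x$ can be made Gaussian, as it is for the t-statistic. They also ask how the constants must grow with $m$, and whether $n>m^2$ is needed.

Gaussian decay in the moderate deviation range is known for kernels dominated by their projection, in the sense that $h^2\le c_0(\kappa\sigma^2+\sum_i g(x_i)^2)$; see [10, 14, 16]. Jirak and Wu [9] obtain polynomial weights for Lipschitz kernels of degree two under weak dependence, with a deterministic floor imposed on the variance estimator.

### New results

Put

$$\delta=\frac{\rho+\|h\|_2/\sigma}{\sqrt n},\qquad \Gamma=\frac{\sqrt m\,\beta}{n^2},\qquad \mathcal R(x)=\Gamma\Big(\frac1{1+|x|}+\sqrt{\frac mn}\Big).$$

**Theorem 1.**

(a) For all $n>m\ge2$ and all $x\in\mathbb R$,
$$|P(T_n\le x)-\Phi(x)|\le C\frac{\beta}{\sqrt n}e^{-x^2/3}+C\mathcal R(x)+Ce^{-cn/\beta^2}.$$

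(b) If $\beta\le\sqrt n$, then for all $x\in\mathbb R$,
$$|P(T_n\le x)-\Phi(x)|\le C\delta e^{-x^2/3}+C\mathcal R(x)+Ce^{-cn/\rho^2}.$$

(c) If $\beta\le\sqrt n$, then for $0\le x\le n^{1/6}\rho^{-1/3}$,
$$\Big|\frac{P(T_n>x)}{\bar\Phi(x)}-1\Big|\le C\delta(1+x)^3+C\Gamma e^{x^2/2}.$$

**Theorem 2.** There is an absolute constant $C_0$ with the following property. If $m\ge2$ and $C_0m^{3/2}\le b\le\sqrt n$, then there are a law on nine points and a centered nondegenerate kernel of degree $m$, with $\beta\le b$, such that

$$P(T_n>x)\ge c\,\frac{\sqrt m\,b}{n^2}\Big(\frac1x+\sqrt{\frac mn}\Big)\qquad\text{for all }x\ge1 .$$

These theorems have the following consequences.

1. **The bound (1.1) is false for every $m\ge2$.** Fix $m$ and $b$. Theorem 2 contradicts (1.1) along any sequence with $x_n/n^{2/3}\to\infty$. Conversely, Theorem 1(a) implies (1.1) on $|x|\le n^{2/3}$, up to a constant in front of the exponential term.

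2. **The three questions of [11] are answered for the corrected bound.** Gaussian decay holds up to the remainder $\mathcal R$, the constants are absolute, and $n>m$ suffices.

3. **The remainder is optimal.** Let $C_0m^{3/2}\le b\le c\sqrt{n/\log n}$ and $x\ge3\sqrt{\log n}$. Taking the supremum over all laws and kernels of degree $m$ with $\beta\le b$ gives
$$\sup|P(T_n>x)-\bar\Phi(x)|\asymp\frac{\sqrt m\,b}{n^2}\Big(\frac1x+\sqrt{\frac mn}\Big).$$

4. **The normal zone ends at $2\sqrt{\log n}$.** Fix $m$ and $b\ge C_0m^{3/2}$. If $x_n^2-4\log n\to-\infty$, then $P(T_n>x)/\bar\Phi(x)\to1$ uniformly over this class and over $0\le x\le x_n$. If $x_n^2-4\log n\to+\infty$, this fails.

The other two terms in Theorem 1 are also needed. For $h=x_1+\dots+x_m$, the statistic $T_n$ is Student's statistic. Its first Edgeworth term is proportional to $n^{-1/2}(2x^2+1)\Phi'(x)$ [6], which has the shape given by (c). Novak's two-point example [13] has $P(T_n=\infty)\ge e^{-Cn/\rho^2}$.

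The gap in [11] is in its Section 4. There $\hat\sigma^2$ is written as a multiple of a U-statistic with kernel $\mathfrak h$, and $\mathfrak h\ge0$ is checked for $n=2m$. But $\mathfrak h$ depends on $n$, and the exponential lower-tail bound deduced for $\hat\sigma^2$ fails: our example has $P(\hat\sigma=0)\ge cn^{-5/2}$. The theorem of [11] on the t-statistic is unaffected.

## 2. Proof of Theorem 2

The idea is that one rare observation can cancel the jackknife contributions of all the others. As in Novak's example, the construction depends on $n$. This is legitimate because the constants in (1.1) depend only on $m$.

Put $p=\sqrt m\,b/(C_0n^3)$ and $B=\lceil\sqrt{n/m}\rceil$. Let $X=(Y,Z)$, where $Y$ and $Z$ are independent, symmetric and $\{-1,0,1\}$-valued, with $P(Y\ne0)=1/m$ and $P(Z\neq0)=p$. Define

$$h=\sum_{i=1}^m(y_i+Bz_i)-\frac{n-2}{m-1}\sum_{i\ne j}y_iz_j .$$

Then $Eh=0$, $g=y+Bz$ and $\sigma^2\ge1/m$.

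**Moments.** The counts $N_Y=\sum_{i\le m}|Y_i|$ and $N_Z=\sum_{i\le m}|Z_i|$ are independent binomials, with $EN_Y^3\le5$ and $EN_Z^3\le5mp$. Since $|h|\le N_Y+(2n/m)(1+N_Y)N_Z$, we have, for $C_0$ large,

$$\beta\le Cm^{3/2}(1+n^3p/m^2)\le 2Cb/C_0\le b .$$

**The statistic.** The U-statistic of a subsample $M$ of size $k$, divided by $m$, equals

$$\frac1k\sum_{i\in M}(Y_i+BZ_i)-\frac{n-2}{k(k-1)}\sum_{i,j\in M,\ i\ne j}Y_iZ_j .$$

Consider the event that, for some $j$, we have $X_j=(0,1)$ and $Z_i=0$ for all $i\neq j$. Its probability is $n(1-1/m)(p/2)(1-p)^{n-1}\ge np/8$. On this event, with $S=\sum_iY_i$,

$$\frac{U^{(i)}}m=\frac B{n-1}\quad(i\ne j),\qquad \frac{U^{(j)}}m=\frac S{n-1}.$$

Since $U_n$ is the average of the $U^{(i)}$, it follows that

$$\hat\sigma^2=\frac{(S-B)^2}n,\qquad T_n=\frac{B+S/(n-1)}{|S-B|}.$$

Hence $T_n>x$ whenever $B\le S\le B+B/x$. This interval contains at least $\max(1,B/x)$ integers.

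**A local estimate.** Given the event, $S$ is a sum of $n-1$ independent copies of $Y$. It remains to show that $P(S=k)\ge c\sqrt{m/n}$ for integers $k\in[B,2B]$.

Let $K\sim\mathrm{Bin}(n-1,1/m)$ count the nonzero summands. The ratio $n/m\ge C_0^2$ is large, so $P(n/(2m)\le K\le2n/m)\ge0.9$. Each parity of $K$ has probability $\frac12(1\pm(1-2/m)^{n-1})\ge0.4$. If $K$ lies in this range and has the parity of $k$, then $k\le6\sqrt K$, and the de Moivre–Laplace local theorem gives $P(S=k\mid K)\ge c/\sqrt K$. ∎

The convention at $\hat\sigma=0$ plays no role. For a given $x$, replacing $B$ in the kernel by $B+\varepsilon$, with $\varepsilon>0$ small, gives the same lower bound on an event where $\hat\sigma>0$.

## 3. Tools

We use the classical inequalities of Rosenthal and of von Bahr–Esseen, and the following two published results.

**Self-normalized sums** (Jing, Shao and Wang [8, Theorem 2.1], specialized to three moments). Let $\xi_1,\dots,\xi_n$ be i.i.d. and centered, with $nE\xi_1^2=1$. Put $W=\sum\xi_i$, $V^2=\sum\xi_i^2$ and $L=nE|\xi_1|^3$. If $y\ge0$ and $(1+y)L\le c$, then

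$$\big|\log\big(P(W\ge yV)/\bar\Phi(y)\big)\big|\le C(1+y)^3L.\tag{3.1}$$

**Randomized concentration** (Chen and Shao [3, Theorem 2.1], applied to $(\Sigma\pm\Delta)/\nu$). Let $Y_i$ be centered functions of independent variables $X_i$. Put $\Sigma=\sum Y_i$ and $\nu^2=E\Sigma^2>0$. Let $\Delta\ge0$ be a function of all the variables, and let $\Delta_i$ be a function of $(X_j)_{j\ne i}$. Then for every real $a$,

$$P(|\Sigma-a|\le\Delta)\le\frac{C}{\nu^3}\sum_iE|Y_i|^3+\frac2{\nu^2}\Big[E|\Sigma|\Delta+\sum_iE|Y_i||\Delta-\Delta_i|\Big].\tag{3.2}$$

The bracket is subadditive in $(\Delta,\Delta_i)$. Suppose $\Delta$ has a summand $|f|$, where $f$ may be vector-valued, and take $|f^{[i]}|$ as the corresponding summand of $\Delta_i$. By Cauchy–Schwarz, it contributes at most $2\nu\mathcal N(f)$ to the bracket, where

$$\mathcal N(f)^2=E|f|^2+\sum_iE|f-f^{[i]}|^2 .$$

Let $\mathsf E_i$ denote integration over $X_i$. The Hoeffding components of $f=f(X_1,\dots,X_n)$ are $f_I=\prod_{i\in I}(1-\mathsf E_i)\prod_{i\notin I}\mathsf E_if$. We always take $f^{[i]}=\sum_{I\not\ni i}f_I$, with components computed under the original law.

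Part (a) of the next lemma goes back to Bourgain [2], and part (c) is a case of the inequalities in [5]. We include the short proofs.

**Lemma 3.**

(a) For $p\ge2$ there is $K=K(p)$ such that, for $f\in L^p$ with values in any Euclidean space,
$$\Big\|\Big(\sum_IK^{-|I|}|f_I|^2\Big)^{1/2}\Big\|_p\le\|f\|_p\le\Big\|\Big(\sum_IK^{|I|}|f_I|^2\Big)^{1/2}\Big\|_p .$$

(b) Let $Q$ be the i.i.d. law whose marginal has density $\ell\le2$ with respect to the law of $X_1$. Put $\omega=2+nE(\ell-1)^2$. For real $f\in L^2$ and every index $j$,
$$E_Qf^2\le2e\sum_I\omega^{|I\setminus\{j\}|}Ef_I^2 .$$

(c) For a symmetric kernel $f$ of degree two and $q\ge1$,
$$E\Big(\sum_{i<j}f(X_i,X_j)^2\Big)^q\le C(q)\big[(n^2Ef^2)^q+nE(n\mathsf E_2f^2)^q+n^2E|f|^{2q}\big].$$
This remains true if $f$ is replaced, on the left only, by $\pi f=(1-\mathsf E_1)(1-\mathsf E_2)f$.

*Proof.* (a) The Hessian of $|w|^p$ has eigenvalues between $p|w|^{p-2}$ and $p(p-1)|w|^{p-2}$. Taylor's formula therefore gives

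$$|a+y|^p-|a|^p-p|a|^{p-2}\langle a,y\rangle\asymp_p|y|^2(|a|+|y|)^{p-2}.$$

Also $(|a|^2+t|y|^2)^{p/2}-|a|^p\asymp_pt|y|^2(|a|+\sqrt t|y|)^{p-2}$ for $t>0$. Thus, for constant $a$, centered $Y$ and $K$ large,

$$E(|a|^2+K^{-1}|Y|^2)^{p/2}\le E|a+Y|^p\le E(|a|^2+K|Y|^2)^{p/2}.$$

Applied in the first coordinate, this replaces $f$ by the vector-valued function $(\mathsf E_1f,\ K^{\pm1/2}(f-\mathsf E_1f))$. Repeat in the other coordinates.

(b) In one variable, for constant $a$ and centered $Y$,

$$E\ell(a+Y)^2=a^2+2aE(\ell-1)Y+E\ell Y^2\le(1+1/n)a^2+\omega EY^2 .$$

Apply this in each coordinate other than $j$, and use $\ell\le2$ in coordinate $j$.

(c) The sum over $i<j$ is twice the average, over subsets $S\subset\{1,\dots,n\}$, of the sum over $i\in S$, $j\notin S$. For fixed $S$, use Rosenthal's inequality for independent nonnegative variables,
$$E\Big(\sum\zeta_i\Big)^q\le C(q)\Big[\Big(\sum E\zeta_i\Big)^q+\sum E\zeta_i^q\Big],$$
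first in the indices $i$ and then in the indices $j$. The last assertion holds because $\mathsf E_1$ and $\mathsf E_2$ are contractions in each of the three norms on the right. ∎

## 4. Decomposition and moment estimates

Theorem 1(a) is trivial if $\beta>\sqrt n$. Otherwise it follows from (b), since $\rho\le\beta$ and $\delta\le2\beta/\sqrt n$. So from now on let $\sigma=1$ and $\beta\le\sqrt n$, and put

$$L=\rho/\sqrt n,\qquad\eta=\|h\|_2/\sqrt n,\qquad\theta=m/n,\qquad\gamma=\Gamma\sqrt\theta .$$

Parts (b) and (c) are trivial if $L$ exceeds a fixed positive constant. We may therefore assume that $L$ is smaller than any absolute constant we need. Since $L\ge n^{-1/2}$, this also makes $n$ as large as we need. From $m\le Eh^2\le\beta^{2/3}$ we get

$$\eta\le n^{-1/3},\qquad n^{-1}\le\theta\le n^{-2/3},\qquad\gamma\ge n^{-5/2}.\tag{4.1}$$

Fix the parameters
$$x_*=3\sqrt{\log n},\qquad u=n^{-1/20},\qquad\tau=10^{-4}.$$

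### The jackknife as a Euclidean distance

Let $h_1=g,h_2,\dots,h_m$ be the canonical Hoeffding kernels of $h$, so that $Eh^2=\sum_k\binom mkEh_k^2$. For $I\subset\{1,\dots,n\}$ with $1\le|I|=k\le m$, put

$$D_I=\frac{\sqrt n}ma_kh_k(X_I),\qquad a_k=\binom mk\Big/\binom nk\le\theta^k,\qquad\kappa_k=\frac{n-1}{n-k}\le2 .$$

Let $\xi_i=D_{\{i\}}=g(X_i)/\sqrt n$, and define $W$ and $V$ as in Section 3. Let $W'$ and $V'$ be the same quantities without $\xi_1$. With $1_I\in\mathbb R^n$ the indicator vector of $I$, set

$$D=\sum_{|I|\ge2}D_I,\qquad R=\sum_{|I|\ge2}\kappa_{|I|}D_I1_I,\qquad F=(D,R)=\sum_{|I|\ge2}D_Iw_I .$$

Here $w_I=(1,\kappa_{|I|}1_I)$ satisfies $|w_I|^2\le5|I|$. Write $F=F_2+F_{\ge3}$ according to the size of $I$.

Hoeffding's decomposition gives

$$N:=\frac{\sqrt n}mU_n=W+D,\qquad N^{(i)}:=\frac{\sqrt n}mU^{(i)}=\sum_{I\not\ni i}\frac n{n-|I|}D_I .$$

Put $J_i=N-N^{(i)}$. Then $\sum J_i=0$ and $\hat\sigma^2=\frac{n-1}n\sum J_i^2$. Moreover, $J_i-\frac n{n-1}(\xi_i+R_i)$ does not depend on $i$. Hence

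$$\hat\sigma=\sqrt{\frac n{n-1}}\ \min_{a\in\mathbb R}|\xi+R-a\mathbf 1|.\tag{4.2}$$

For $x\ge0$ we have $\{T_n>x\}=\{N>x\hat\sigma\}$. Cauchy–Schwarz and $\sum J_i=0$ give $|J_1|\le\hat\sigma$. Therefore, for $x\ge1$,

$$T_n>x\quad\Longrightarrow\quad N^{(1)}>(x-1)\hat\sigma\ge(x-1)|J_1| .\tag{4.3}$$

Let $\mathcal D_x$ be the symmetric difference of $\{T_n>x\}$ and $\{W\ge xV\}$. For $0\le x\le x_*$ and $\lambda=1+x$, we claim that

$$|W-xV|\le2|D|+4\lambda|R|+4\lambda^2V/\sqrt n\qquad\text{on }\mathcal D_x.\tag{4.4}$$

Indeed, on $\mathcal D_x$ we have $|W-xV|\le|D|+x|\hat\sigma-V|$. By (4.2), $|\hat\sigma-V|\le|W|/\sqrt n+2|R|+V/n$. Now use $|W|\le|W-xV|+xV$ and $x/\sqrt n\le1/2$.

### Tails of the linear part

By (3.1), for a small absolute constant $c_1$,

$$P(W\ge yV)+P(W'\ge yV')\le Ce^{-0.499y^2},\qquad0\le y\le c_1/L.\tag{4.5}$$

The inequality $e^{-v}\le1-v+v^{3/2}$ for $v\ge0$ gives $P(V'<\frac12)\le\exp(t/4-t(n-1)/n+t^{3/2}L)$ for every $t>0$. Taking $t=1/(4L^2)$,

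$$P(V<\tfrac12)\le P(V'<\tfrac12)\le e^{-1/(32L^2)}.\tag{4.6}$$

We choose $c_1\le1/6$, so that this is at most $e^{-y^2}$ whenever $0\le y\le c_1/L$.

### The influence of one observation

Define $\phi$ by $D_{\{i,j\}}=\phi(X_i,X_j)$, and put

$$v_k=\sum_{|I|=k}ED_I^2,\qquad r_k(z)^2=\sum_{I\ni1,\,|I|=k}E[D_I^2\mid X_1=z],$$
$$r=r_2,\qquad s^2=\sum_{k\ge3}k\,r_k^2 .$$

Thus $r(z)^2=(n-1)E\phi(z,X_2)^2$. We have $v_1=1$ and $v_k=\frac n{m^2}a_k\binom mkEh_k^2$. Consequently

$$v_k\le\theta^{k-2}\eta^2\quad(k\ge2),\qquad E|F|^2+nEr^2+n^2E\phi^2\le C\eta^2.\tag{4.7}$$

**Lemma 4.** We have
$$nEr^3\le C\Gamma,\qquad nEs^3\le C\Gamma\theta^{3/2},\qquad n^2E|\phi|^3\le C\gamma,\qquad E|F_{\ge3}|^3\le C\Gamma\theta .$$

*Proof.* Let $H_k$ be the sum of $h_k(X_I)^2$ over the $k$-subsets $I$ of $\{1,\dots,m\}$, and let $H_{k,i}$ be the part of this sum with $I\ni i$. Lemma 3(a) gives $EH_k^{3/2}\le C^k\beta$.

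Since $\sum_{i\le m}H_{k,i}=kH_k$, superadditivity of $t\mapsto t^{3/2}$ gives $mEH_{k,1}^{3/2}\le C^k\beta$. Counting subsets shows that $r_k(X_1)^2=(a_k/m)E[H_{k,1}\mid X_1]$. By Jensen's inequality,

$$nEr_k^3\le C^kn\theta^{3k/2}m^{-5/2}\beta=C^k\theta^{3(k-2)/2}\Gamma .$$

This proves the first bound. The second follows by Minkowski's inequality, because $\theta$ is small.

Superadditivity also gives $\binom m2E|h_2|^3\le EH_2^{3/2}\le C\beta$. As $|\phi|\le mn^{-3/2}|h_2|$, we obtain $n^2E|\phi|^3\le Cm\beta n^{-5/2}=C\gamma$.

Finally, $\sum_{|I|=k}D_I^2$ equals $na_k/m^2$ times the U-statistic with kernel $H_k$. By Lemma 3(a),

$$\|F_{\ge3}\|_3^2\le\sum_{k\ge3}C^k\frac n{m^2}\theta^k\|H_k\|_{3/2}\le C\theta\beta^{2/3}/n .$$

Since $\Gamma=\theta^{1/2}\beta n^{-3/2}$, this is the last bound. ∎

Define

$$G=\{\max_ir(X_i)\le u\},\qquad A=\{\max_ir(X_i)>\tau\},\qquad\varpi=nP(r(X_1)>u).$$

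Markov's inequality gives $\varpi\le C\eta^2u^{-2}$ and $\varpi\le C\Gamma u^{-3}$. With (4.1), these yield

$$\varpi\le\eta n^{-1/5},\qquad\varpi\eta^2\le C\gamma.\tag{4.8}$$

## 5. Three levels of influence

We treat the events $G$, $A$ and $G^c\cap A^c$ in turn.

**Proposition 5.** For $\sqrt u\le t\le1$, we have $P(G,\ |F|>t)\le Ct^{-3}\gamma$.

*Proof.* Let $\chi=1\{r\le u\}$ and $\phi^\circ(y,z)=\phi(y,z)\chi(y)\chi(z)$. Split $\phi^\circ=\phi'+\phi''$, where $\phi'=\phi^\circ1\{|\phi|\le t\}$. For a symmetric kernel $f$, write $F(f)=\sum_{i<j}f(X_i,X_j)w_{\{i,j\}}$. On $G$,

$$F=F_{\ge3}+F(\pi\phi'')+F(\pi\phi')+F(\phi^\circ-\pi\phi^\circ).$$

We show that each term exceeds $t/4$ in norm with probability at most $Ct^{-3}\gamma$.

For the first term, use Lemma 4 and Markov's inequality.

For the second, orthogonality gives $E|F(\pi\phi'')|^2\le Cn^2E[\phi^2;|\phi|>t]\le C\gamma/t$. Apply Chebyshev's inequality.

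For the third, note that $n\mathsf E_2\phi'^2\le2r^2\chi$ and $\eta\le u$. Lemma 3(a) with $p=100$ and Lemma 3(c) with $q=50$ give

$$E|F(\pi\phi')|^{100}\le C(\eta^{100}+u^{98}\eta^2+t^{97}\gamma)\le C(u^{100}+t^{97}\gamma).$$

This suffices, because $(u/t)^{100}\le u^{50}=n^{-5/2}\le\gamma$.

For the fourth, put $\alpha(y)=E\phi^\circ(y,X_2)$ and $\alpha_0=E\phi^\circ$. Then $(\phi^\circ-\pi\phi^\circ)(y,z)=\alpha(y)+\alpha(z)-\alpha_0$. Since $\phi$ is canonical,

$$\alpha(y)=-\chi(y)E[\phi(y,X_2)(1-\chi(X_2))],$$
$$\alpha_0=E[\phi(X_1,X_2)(1-\chi(X_1))(1-\chi(X_2))].$$

By Cauchy–Schwarz, (4.7) and (4.8),

$$E|F(\phi^\circ-\pi\phi^\circ)|^2\le C(n^3E\alpha^2+n^4\alpha_0^2)\le C\eta^2(\varpi+\varpi^2)\le C\gamma .$$

Chebyshev's inequality completes the proof. ∎

The next proposition produces the factor $1/(1+x)$ in $\mathcal R$. A very influential observation can make $T_n$ large only if its own jackknife coordinate is unusually small.

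**Proposition 6.** For all $x\ge0$, we have $P(T_n>x,\ A)\le C\mathcal R(x)$.

*Proof.* For $x\le2$, use $P(A)\le\tau^{-3}nEr^3\le C\Gamma$. Now let $x>2$. Write $J_1=\xi_1+\Sigma+\Xi-\Xi'$, where

$$\Sigma=\sum_{j\ge2}\phi(X_1,X_j),\qquad\Xi=\sum_{I\ni1,\,|I|\ge3}D_I,\qquad\Xi'=\sum_{I\not\ni1}\frac{|I|}{n-|I|}D_I .$$

By (4.3), the event $T_n>x$ implies

$$|\xi_1+\Sigma|\le|\Xi|+|\Xi'|+2|N^{(1)}|/x .$$

Condition on $X_1=z$, where $r(z)>\tau$. Then $\Sigma$ is a sum of independent centered variables with total variance $r(z)^2$. Orthogonality and (4.7) give, conditionally,
$$\mathcal N(\Xi)=s(z),\qquad \mathcal N(\Xi')\le C/n,\qquad \mathcal N(N^{(1)})\le C.$$
Hence, by (3.2),

$$P(T_n>x\mid X_1=z)\le C\frac{nE|\phi(z,X_2)|^3}{r(z)^3}+C\frac{s(z)+n^{-1}+x^{-1}}{r(z)} .$$

Integrate over $\{r>\tau\}$ and take a union bound over the $n$ observations. Since $\tau$ is an absolute constant,

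$$P(T_n>x,\ A)\le C\big[n^2E|\phi|^3+nE(r^2s)+(n^{-1}+x^{-1})\,nEr^3\big].$$

By Lemma 4 and Hölder's inequality, this is at most $C(\gamma+\Gamma/x)$. ∎

**Proposition 7.** For $0\le x\le\min(x_*,c_1/L)$,

$$P(T_n>x,\ G^c\cap A^c)+P(W\ge xV,\ G^c)\le C\eta e^{-x^2/2}+C\gamma .$$

*Proof.* For $x\le3$, use $P(G^c)\le\varpi\le\eta$. Now let $x>3$, and put $\mathcal E=\{u<r(X_1)\le\tau\}$. The first probability is at most $nP(T_n>x,\ \mathcal E)$.

We have $\frac{n-1}nN^{(1)}=W'+D'$, where $D'=\sum_{I\not\ni1,\,|I|\ge2}\kappa_{|I|}D_I$. The vector $R'=(R_j)_{j\ge2}$ decomposes as

$$R'=R^{[1]}+\kappa_2\big(\phi(X_1,X_j)\big)_{j\ge2}+R^\sharp,\qquad R^\sharp=\sum_{I\ni1,\,|I|\ge3}\kappa_{|I|}D_I1_{I\setminus\{1\}} .$$

We discard three events.

- By independence, (4.7) and (4.8),
$$nP(\mathcal E,\ |D'|+|R^{[1]}|>\tau)\le C\varpi\eta^2\le C\gamma .$$

- Since $E[|R^\sharp|^2\mid X_1]\le4s(X_1)^2$, Lemma 4 and $\sqrt\theta\le u$ give
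$$nP(\mathcal E,\ |R^\sharp|>\tau)\le Cu^{-1}nE(s^2r)\le C\Gamma\theta/u\le C\gamma .$$

- On $\mathcal E$, the conditional mean of $\sum_{j\ge2}\phi(X_1,X_j)^2$ given $X_1$ is at most $\tau^2$. The von Bahr–Esseen inequality with exponent $3/2$ gives
$$nP\Big(\mathcal E,\ \sum_{j\ge2}\phi(X_1,X_j)^2>4\tau^2\Big)\le Cn^2E|\phi|^3\le C\gamma .$$

On the rest of $\mathcal E$, we have $|D'|+|R'|\le6\tau$. Dropping the first coordinate in (4.2) gives $\hat\sigma\ge V'-|W'|/\sqrt{n-1}-|R'|$.

Put $y=x-2\ge1$. If $T_n>x$, then (4.3) gives $W'+D'\ge y\hat\sigma$, and therefore

$$W'+y|W'|/\sqrt{n-1}\ge y(V'-6\tau).$$

Thus either $V'<1/2$ or $W'\ge0.99\,yV'$. Both events are independent of $X_1$. By (4.5) and (4.6),

$$nP(T_n>x,\ \mathcal E)\le C\gamma+C\varpi e^{-0.48x^2}.$$

For the second probability, $W\ge xV$ implies $W'\ge(x-1)V'$, because $|\xi_1|\le V$. Hence $P(W\ge xV,\ G^c)\le C\varpi e^{-0.48x^2}$.

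Finally, $e^{0.02x^2}\le n^{0.18}$ for $x\le x_*$. So (4.8) gives $\varpi e^{-0.48x^2}\le\eta e^{-x^2/2}$. ∎

## 6. Comparison with the self-normalized sum

We use the exponential tilt of [8], combined with randomized concentration as in [14]. The integration over the tilt parameter is a form of the method of mixtures [4].

**Proposition 8.** Let $0\le x\le\min(x_*,L^{-1/3})$ and $\lambda=1+x$. Then

$$P(\mathcal D_x,\ |F|\le\lambda^{-2})\le C\delta\lambda^2e^{-x^2/2}.$$

*Proof.* **Step 1: tilted laws.** The function $\psi(v)=e^{v-v^2/2}$ satisfies

$$\psi\le e^{1/2},\qquad|\psi(v)-1|\le C|v|,\qquad|\psi(v)-1-v|\le C|v|^3,$$

and $|v|^k\psi(v)$ is bounded for each $k\ge0$.

For $0\le t\le2L^{-1/3}$, put $\mu_t=E\psi(t\xi_1)=1+O(1/n)$. Let $Q_t$ be the i.i.d. law with marginal density $\ell_t=\psi(t\xi_1)/\mu_t$, and write $E^t$ for its expectation. Then

$$\frac{dQ_t}{dP}=\mu_t^{-n}e^{tW-t^2V^2/2},\qquad\mu_t^n\le C,\qquad\ell_t\le2,\qquad nE(\ell_t-1)^2\le Ct^2.$$

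The properties of $\psi$ also give

$$|E^tV^2-1|\le C(1+t)L,\qquad nE^t|\xi_1|^k\le Ct^{3-k}L\quad(t>0,\ 3\le k\le12).\tag{6.1}$$

Since $(1+t)^3L\le C$, the von Bahr–Esseen inequality and a variance computation give, respectively,

$$E^t|V^2-1|^{3/2}\le CL\quad(t\ge0),\qquad E^t(V^2-1)^2\le CL/t\quad(t>0).\tag{6.2}$$

**Step 2: localizing $V$.** By (4.6), $P(V<1/2)\le CLe^{-x^2/2}$. It is therefore enough to consider

$$\mathcal B_0=\mathcal D_x\cap\{|F|\le\lambda^{-2},\ V\ge1/2\}.$$

On $\mathcal B_0$, (4.4) gives

$$|W-xV|\le13V/\lambda.\tag{6.3}$$

Let $\mathcal B=\mathcal B_0\cap\{|V^2-1|\le1/(2\lambda)\}$. We claim that

$$P(\mathcal B_0\setminus\mathcal B)\le CL\lambda^2e^{-x^2/2}.\tag{6.4}$$

For $x\le5$, this follows from (6.2) with $t=0$. For $x>5$, put $y=x-13/\lambda\ge2$, so that $W\ge yV$ on $\mathcal B_0$. If $tV\in[y-1,y]$, then $tW-t^2V^2/2\ge(y^2-1)/2\ge x^2/2-14$. Hence, on $\mathcal B_0$,

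$$1\le Ce^{-x^2/2}\,V\int_{(y-1)/V}^{y/V}e^{tW-t^2V^2/2}\,dt .$$

If $1/2\le V\le2$, the range of integration lies in $[y/4,2y]$. If $V>2$, it lies in $[0,y/2]$, and $V\le|V^2-1|^{3/2}$. Taking expectations,

$$P(\mathcal B_0\setminus\mathcal B)\le Ce^{-x^2/2}\Big[\lambda^2\int_{y/4}^{2y}E^t(V^2-1)^2\,dt+\int_0^{y/2}E^t|V^2-1|^{3/2}\,dt\Big].$$

Now (6.2) proves (6.4).

**Step 3: a single tilt.** Let $Q=Q_\lambda$. On $\mathcal B$, by (6.3),

$$\lambda W-\frac{\lambda^2V^2}2=\lambda(W-xV)+\frac{x^2}2-\frac{(\lambda V-x)^2}2\ge\frac{x^2}2-C .$$

So $P(\mathcal B)\le Ce^{-x^2/2}Q(\mathcal B)$. It remains to prove that $Q(\mathcal B)\le C\lambda^2\delta$.

Let $Y_i$ and $\zeta_i$ be the $Q$-centered versions of $\xi_i-x\xi_i^2/2$ and $\xi_i^2$, respectively. Put $\Sigma=\sum Y_i$ and $M=\sum\zeta_i$. We have the identity

$$W-\frac{xV^2}2-\frac x2=(W-xV)-\frac x2(V-1)^2 .$$

By (6.1), $(V-1)^2\le(V^2-1)^2\le2M^2+C\lambda^2L^2$. Together with (4.4), this shows that for a deterministic $a$,

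$$|\Sigma-a|\le\Delta:=2|D|+4\lambda|R|+\lambda M^2+C\lambda^2L\qquad\text{on }\mathcal B .$$

We apply (3.2) under $Q$ and estimate its ingredients.

*The linear part.* We have $|E_Q(\xi_1-x\xi_1^2/2)|\le C\lambda/n$. With (6.1), this gives $E_Q\Sigma^2=1+O(\lambda L)\in[1/2,2]$. By (6.1) and Hölder's inequality, for nonnegative integers $j,k$,

$$nE_Q|Y_1|^j|\zeta_1|^k\le CL\qquad\text{whenever }3\le j+2k\le6.\tag{6.5}$$

In particular, the first term of (3.2) is at most $CL$.

*The term $M^2$.* By (6.5), $E_QM^2\le CL$, and

$$E_Q\Sigma^2M^2\le nE_QY_1^2\zeta_1^2+3E_Q\Sigma^2\,E_QM^2\le CL .$$

Hence $E_Q|\Sigma|M^2\le CL$. Take $(M-\zeta_i)^2$ as the version of $M^2$ without $X_i$. Then

$$\sum_iE_Q|Y_i|\,|M^2-(M-\zeta_i)^2|\le nE_Q|Y_1|\zeta_1^2+2nE_Q|Y_1\zeta_1|\,E_Q|M-\zeta_1|\le CL .$$

*The terms $D$ and $R$.* Apply Lemma 3(b), in which $\omega\le C\lambda^2$ and therefore $\omega\theta\le1/2$. With $\mathcal N$ evaluated under $Q$, (4.7) gives

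$$\mathcal N(D)^2\le C\sum_{k\ge2}(1+k)\omega^kv_k\le C\lambda^4\eta^2 .$$

Every Hoeffding component of $R_j$, and of $R_j-R_j^{[i]}$, contains the index $j$. Using that index in Lemma 3(b) saves a factor $\omega$:

$$\mathcal N(R)^2\le C\sum_{k\ge2}k(1+k)\omega^{k-1}v_k\le C\lambda^2\eta^2 .$$

Substituting these estimates in (3.2) gives $Q(\mathcal B)\le C\lambda^2(L+\eta)=C\lambda^2\delta$. ∎

## 7. Proof of Theorem 1

It suffices to treat $x\ge0$. For negative $x$, replace $h$ by $-h$ and use the continuity of the bounds.

**A tail bound.** Let $x\ge1$ and $y=\min(x,x_*,c_1/L)$. Then

$$\begin{aligned}P(T_n>x)\le{}&P(T_n>x,\ A)+P(T_n>y,\ G^c\cap A^c)\\&+P(G,\ |F|>\tau)+P(T_n>y,\ |F|\le\tau).\end{aligned}$$

On the last event, (4.4) shows that either $V<1/2$ or $W\ge0.99\,yV$. Propositions 5–7, together with (4.5) and (4.6), therefore give

$$P(T_n>x)\le Ce^{-0.48y^2}+C\mathcal R(x).\tag{7.1}$$

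Note also that $e^{-0.48x_*^2}\le n^{-4}\le\gamma$.

**Part (c).** First let $x\le\min(x_*,L^{-1/3})$ and $\lambda=1+x$. Then

$$\begin{aligned}P(\mathcal D_x)\le{}&P(\mathcal D_x,\ |F|\le\lambda^{-2})+P(G,\ |F|>\lambda^{-2})\\&+P(T_n>x,\ G^c)+P(W\ge xV,\ G^c).\end{aligned}$$

Since $n$ is large, $\lambda^{-2}\ge\sqrt u$ and $\lambda^6\gamma\le\Gamma/\lambda$. Propositions 5–8 and (3.1) give

$$|P(T_n>x)-\bar\Phi(x)|\le C\delta(1+x)^2e^{-x^2/2}+C\mathcal R(x).\tag{7.2}$$

If $x_*<x\le L^{-1/3}$, then $y=x_*$ in (7.1). In that case both $P(T_n>x)$ and $\bar\Phi(x)$ are at most $C\mathcal R(x)$. So (7.2) holds throughout $0\le x\le L^{-1/3}=n^{1/6}\rho^{-1/3}$.

On this range, (4.1) gives $\mathcal R(x)\le C\Gamma/(1+x)$. Dividing (7.2) by $\bar\Phi(x)\asymp e^{-x^2/2}/(1+x)$ proves (c).

**Part (b).** For $x\le L^{-1/3}$, this follows from (7.2). For $x>L^{-1/3}$, (7.1) gives

$$P(T_n>x)+\bar\Phi(x)\le Ce^{-0.48x^2}+Ce^{-c/L^2}+C\mathcal R(x).$$

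In this range, $e^{-0.48x^2}\le Cx^{-3}e^{-x^2/3}\le CLe^{-x^2/3}$. This proves (b). Part (a) follows, as noted at the start of Section 4. ∎
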